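# A short proof of the rate region for secret key generation with one communicator

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the main theorem of Liu, Cuff and Verdú: the rate region for secret key generation with one communicator. It covers any number of receivers, general alphabets and randomized terminals. An erasure argument rewrites the region so that the converse is a single chain-rule computation and the code needs no index splitting. We then construct the key and messages before the source, which makes secrecy exact and removes the secrecy analysis.

## 1. The theorem and what is new

Let $(Z,X_1,\dots,X_m)$ take values in standard Borel spaces. Bold letters denote blocks of $n$ i.i.d. copies, logarithms are natural, and $[M]=\{1,\dots,M\}$. Statements involving $l$ are meant for every $l\in[m]$.

A communicator observes $\mathbf Z$ and produces a key $K\in[M]$ and messages $W_l\in[M_l]$. Receiver $l$ observes $(\mathbf X_l,W_l)$ and produces $K_l$. All terminals may use private randomness. Put

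$$\epsilon_n=\max_l \mathbb P[K_l\ne K],\qquad \nu_n=\max_l\{\log M-H(K|W_l)\}.$$

A tuple $(R,R_1,\dots,R_m)$ of nonnegative reals is *achievable* if some sequence of schemes has

$$\liminf \tfrac1n\log M\ge R,\qquad \limsup\tfrac1n\log M_l\le R_l,\qquad \epsilon_n\to0,\qquad \nu_n\to0 .$$

Call $(U,S_1,\dots,S_m)$ *auxiliaries* if $(U,S_1,\dots,S_m)-Z-(X_1,\dots,X_m)$ is a Markov chain.

**Theorem** (Liu, Cuff and Verdú [1, Section II]). *The achievable region is the closure of the set of tuples for which some auxiliaries satisfy*

$$R\le I(U;Z),\qquad R\le I(US_l;X_l),\qquad R_l\ge I(US_l;Z|X_l).\tag{1}$$

Our proof gives slightly more. Every point of the region is achieved with $\nu_n=0$, and the converse needs only $\nu_n=o(n)$.

### The previous proof

The case $m=1$, the case of unlimited communication, and the version without secrecy are due to Ahlswede and Csiszár [2] and Csiszár and Narayan [3]. The only proof of the general theorem that I know of is the one outlined in [1]. Later papers [4] quote the result.

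For achievability, [1] uses a two-layer codebook. It orders the receivers, splits the lower-layer index into $m+1$ parts, and sends nested collections of these parts along with the upper-layer indices. A likelihood encoder is analysed by citing the soft-covering lemma and Shannon's coding bound. A total variation estimate is then converted into a bound on $\nu_n$, and the resulting region is argued to equal (1).

The converse in [1] has two stages. It treats deterministic encoders first, and then randomized encoders by enlarging the source. The second stage needs a further equivalence of regions, which is stated without proof.

### What is new

We run both directions through the conditions

$$I(U;Z)\le R\le I(US_l;X_l),\qquad R_l\ge I(S_l;Z|U),\tag{2}$$

in which the inequality between $R$ and $I(U;Z)$ is **reversed**. The simplifications are as follows.

1. **One converse.** For any encoder, randomized or not, the upper bounds on information in (2) say only that a variable carries at most the logarithm of its alphabet size.
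2. **No index splitting.** Under (2), the key is the whole lower-layer index and each message is one upper-layer index. No ordering, nesting or binning is needed.
3. **No secrecy analysis.** The pair $(K,W_l)$ is exactly uniform by construction.
4. **One random-coding estimate.** A single conditional expectation gives both covering and decoding, so no coding theorem is cited.

The individual tools are known. The two-layer codebook, the idea of sending the upper-layer index, and the remark that $I(S_l;Z|U)$ can be balanced against $I(US_l;Z|X_l)$ come from [1]. Reading an encoder off a constructed joint law follows Cuff [5]. Coupling is used to make an output law exact in [6], and to trade secrecy for reliability in [7, Proposition 1].

Besides the chain rule, data processing, Fano's inequality and the law of large numbers, we use two standard facts.

* **Quantization.** $I(CA;B)$ is the supremum of $I(f(C)g(A);h(B))$ over finite-valued measurable $f,g,h$ [8]. This is needed only when an information is infinite.
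* **Maximal coupling.** A sample of $P$ can be *corrected* to a sample of $Q$ while being changed with probability $\mathrm{TV}(P,Q)=\frac12\int|f-g|$, where $f,g$ are densities of $P,Q$. Keep it with probability $\min(1,g/f)$, and otherwise redraw it from the density proportional to $(g-f)_+$.

## 2. Changing the form of the region

For any auxiliaries, expanding $I(US_l;Z)=I(US_l;ZX_l)$ in two ways gives

$$I(U;Z)+I(S_l;Z|U)=I(US_l;X_l)+I(US_l;Z|X_l).\tag{3}$$

**Lemma 1.** *If $t<\infty$ and $I(C;B)\le t\le I(CA;B)$, then some function $A'$ of $A$ and an independent coin satisfies $I(CA';B)=t$.*

*Proof.* If $I(CA;B)=\infty$, first replace $A$ by a finite quantization fine enough that $I(CA;B)\ge t$. This information is now at most $I(C;B)+H(A)<\infty$.

Let $A'$ equal $A$ with probability $\theta$ and a new erasure symbol otherwise. Then $I(CA';B)=\theta I(CA;B)+(1-\theta)I(C;B)$, which equals $t$ for some $\theta\in[0,1]$. ∎

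The next lemma passes between (1) and (2), with the slack we need.

**Lemma 2.**

*(a) If $(R,R_1,\dots,R_m)$ satisfies (1) and $0<2\delta<R$, then there are auxiliaries with*

$$I(U;Z)=R-2\delta,\qquad I(US_l;X_l)=R,\qquad I(S_l;Z|U)\le R_l+2\delta .$$

*(b) Let $r,\eta,r_l$ be nonnegative reals. If some auxiliaries have*

$$I(U;Z)\le r+\eta,\qquad I(US_l;X_l)\ge r,\qquad I(S_l;Z|U)\le r_l,$$

*then $(r,r_1+\eta,\dots,r_m+\eta)$ satisfies (1) for some auxiliaries.*

*Proof.* (a) Lemma 1, with $C$ constant, turns $U$ into $U'$ with $I(U';Z)=R-2\delta$. We have $I(U';X_l)\le I(U';Z)<R\le I(U'US_l;X_l)$. So Lemma 1 also turns the pair $(U,S_l)$ into $S_l'$ with $I(U'S'_l;X_l)=R$.

By data processing, $I(U'S'_l;Z|X_l)\le I(US_l;Z|X_l)\le R_l$. Now (3) gives $I(S'_l;Z|U')\le R_l+2\delta$.

(b) Suppose $I(U;Z)<r$. Since $r\le I(Z;X_1)\le I(UZ;Z)$, Lemma 1 turns $Z$ into $V$ with $I(UV;Z)=r$. Replacing $U$ by $(U,V)$ preserves the three hypotheses, because

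$$I(S_l;Z|UV)\le I(S_l;ZV|U)=I(S_l;Z|U).$$

So we may assume $I(U;Z)\ge r$. Then (3) gives the remaining condition, $I(US_l;Z|X_l)\le r_l+\eta$. ∎

Tuples with $R=0$ are trivially achievable and satisfy (1) with constant auxiliaries. From now on $R>0$.

## 3. Converse

Take schemes with the required rates, $\epsilon_n\to0$ and $\nu_n=o(n)$.

We may assume $\frac1n\log M\to R$. Indeed, if $M>M':=\lceil e^{nR}\rceil$, reduce all keys modulo $M'$. This does not increase $\epsilon_n$. It lowers $H(K|W_l)$ by at most $\log\lceil M/M'\rceil$, so it raises $\nu_n$ by at most $\log2$.

Let $N$ be uniform on $[n]$ and independent of everything else. Set

$$U=(N,K,Z^{N-1}),\qquad S_l=W_l,\qquad Z=Z_N,\qquad X_l=X_{l,N},$$

where $Z^{i-1}=(Z_1,\dots,Z_{i-1})$. These are auxiliaries, because the source is memoryless and the communicator sees only $\mathbf Z$. For the same reason, $X_l^{i-1}-Z^{i-1}-(K,W_l,X_{l,i})$ is a Markov chain. Hence

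$$\begin{aligned}
nI(U;Z)&=\sum_i I(K;Z_i|Z^{i-1})=I(K;\mathbf Z)\le\log M,\\
nI(S_l;Z|U)&=\sum_i I(W_l;Z_i|KZ^{i-1})=I(W_l;\mathbf Z|K)\le\log M_l,\\
nI(US_l;X_l)&\ge\sum_i I(KW_lX_l^{i-1};X_{l,i})=I(KW_l;\mathbf X_l)\\
&\ge H(K|W_l)-H(K|W_l\mathbf X_l)\\
&\ge(1-\epsilon_n)\log M-\nu_n-\log2 .
\end{aligned}$$

The last step uses Fano's inequality. Call the final expression $nr$, so that $r\to R$.

For large $n$, apply Lemma 2(b) with $\eta=\frac1n\log M-r\to0$ and $r_l=\max\{R_l,\frac1n\log M_l\}\to R_l$. It gives tuples that satisfy (1) and converge to $(R,R_1,\dots,R_m)$. ∎

## 4. One random-coding estimate

Part (a) below is the bound of Yassaee, Aref and Gohari [9]. Part (b) is a form of Wyner's soft-covering lemma [10]. Its proof adapts the Jensen argument used for relative entropy in [11].

**Lemma 3.** *Let $P_{AB}$ have density $L$ with respect to $P_A\times P_B$, and put*

$$p=\mathbb E\,\frac{L(A,B)}{L(A,B)+M}.$$

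*Draw a codebook $A_1,\dots,A_M$ i.i.d. from $P_A$, an independent uniform $J\in[M]$, and then $Y\sim P_{B|A=A_J}$.*

*(a) The decoder that outputs $j$ with probability proportional to $L(A_j,Y)$ finds $J$ with probability at least $p$, averaged over the codebook.*

*(b) $\ \mathbb E\,\mathrm{TV}\big(\frac1M\sum_jP_{B|A=A_j},\,P_B\big)\le\sqrt{2p}$.*

*Proof.* Given the codebook, $Y$ has density $G(y)=\frac1M\sum_jL(A_j,y)$ with respect to $P_B$. Let $\Lambda=L(A_J,Y)$, which has the law of $L(A,B)$ and is almost surely positive. Given $(J,A_J,Y)$, every other codeword still has law $P_A$, so its term $L(A_j,Y)$ has mean $1$. Thus

$$\mathbb E[G(Y)\mid J,A_J,Y]\le1+\Lambda/M.\tag{4}$$

(a) The success probability is $\mathbb E[\Lambda/(MG(Y))]$. By (4) and convexity of $1/x$, it is at least $p$.

(b) Put $a=\int\sqrt G\,dP_B\le1$. By (4) and convexity of $x^{-1/2}$,

$$\mathbb E\,a=\mathbb E\big[G(Y)^{-1/2}\big]\ge\mathbb E\big[(1+\Lambda/M)^{-1/2}\big]\ge\mathbb E\big[(1+\Lambda/M)^{-1}\big]=1-p.$$

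By Cauchy–Schwarz, the total variation distance is

$$\tfrac12\int|\sqrt G-1|\,(\sqrt G+1)\,dP_B\le\sqrt{1-a^2}\le\sqrt{2(1-a)}.$$

Take expectations and use concavity of the square root. ∎

For $n$ i.i.d. copies of a pair with $I(A;B)<\infty$, the law of large numbers gives $\frac1n\log L(\mathbf A,\mathbf B)\to I(A;B)$ in probability. So if $\frac1n\log M\to\rho$, then

$$p\to1\ \text{ when }\rho<I(A;B),\qquad p\to0\ \text{ when }\rho>I(A;B).\tag{5}$$

## 5. Achievability

Let $(R,R_1,\dots,R_m)$ satisfy (1), fix $0<2\delta<R$, and take the auxiliaries of Lemma 2(a). Put

$$M=\lceil e^{n(R-\delta)}\rceil,\qquad M_l=\lceil e^{n(R_l+3\delta)}\rceil .$$

**Step 1: the codebook.** Draw $\mathbf u_k$, for $k\in[M]$, independently from $P_{\mathbf U}$. Given these, draw all $\mathbf s_{lkw}$, for $w\in[M_l]$, independently from $P_{\mathbf S_l|\mathbf U=\mathbf u_k}$. Write

$$P_k=P_{\mathbf Z|\mathbf U=\mathbf u_k},\qquad P_{lkw}=P_{\mathbf Z|\mathbf U=\mathbf u_k,\,\mathbf S_l=\mathbf s_{lkw}}.$$

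On receiving $w$, receiver $l$ applies the decoder of Lemma 3 to $\mathbf X_l$, using the codebook $(\mathbf u_k,\mathbf s_{lkw})_{k\in[M]}$. If all the weights vanish, it outputs $1$. Let $e_l(k,w,\mathbf z)$ be the probability that it fails to output $k$ when $\mathbf X_l\sim P_{\mathbf X_l|\mathbf Z=\mathbf z}$. Define

$$\begin{aligned}
\alpha&=\mathrm{TV}\Big(\frac1M\sum_kP_k,\ P_{\mathbf Z}\Big),\\
\beta_l&=\frac1M\sum_k\mathrm{TV}\Big(\frac1{M_l}\sum_wP_{lkw},\ P_k\Big),\\
\gamma_l&=\frac1{MM_l}\sum_{k,w}\int e_l(k,w,\mathbf z)\,dP_{lkw}(\mathbf z).
\end{aligned}$$

Each has expectation tending to zero, by Lemma 3 and (5):

* For $\alpha$, use part (b) and $R-\delta>I(U;Z)$.
* For $\beta_l$, use part (b) conditionally on $\mathbf u_k$, and average using concavity of the square root. The conditional log-density is a sum of $n$ i.i.d. terms of mean $I(S_l;Z|U)<R_l+3\delta$, so the averaged $p$ tends to $0$ as in (5).
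* For $\gamma_l$, use part (a) and $R-\delta<I(US_l;X_l)$. For fixed $w$, the pairs $(\mathbf u_k,\mathbf s_{lkw})$ are i.i.d. with law $P_{\mathbf U\mathbf S_l}$. By the Markov condition, passing through $\mathbf Z$ to $\mathbf X_l$ gives the channel $P_{\mathbf X_l|\mathbf U\mathbf S_l}$.

Fix a codebook for each $n$ so that $\alpha+\sum_l(\beta_l+\gamma_l)\to0$.

**Step 2: generate the source from the key and message.** For each $l$ separately, consider this experiment.

1. Draw $(K,W_l)$ uniformly from $[M]\times[M_l]$, and then draw $\mathbf Z''\sim P_{lKW_l}$.
2. Given $K=k$, the variable $\mathbf Z''$ has law $\frac1{M_l}\sum_wP_{lkw}$. Correct it to $\mathbf Z'$ with conditional law $P_k$.
3. Now $\mathbf Z'$ has law $\frac1M\sum_kP_k$. Correct it to $\mathbf Z\sim P_{\mathbf Z}$, by a rule that looks only at $\mathbf Z'$ and is the same for all $l$.

By maximal coupling, $\mathbb P[\mathbf Z\ne\mathbf Z'']\le\beta_l+\alpha$. Let $\mu_l$ be the law of $(K,W_l,\mathbf Z)$.

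In every one of the $m$ experiments, $K$ is uniform and $\mathbf Z'$ has conditional law $P_K$. Therefore **the law of $(K,\mathbf Z)$ under $\mu_l$ does not depend on $l$.**

**Step 3: reverse the experiments.** On observing the real source $\mathbf Z$, the communicator draws $K$ from the common conditional law of $K$ given $\mathbf Z$. For each $l$, it then draws $W_l$ from $\mu_l(\cdot\,|K,\mathbf Z)$.

The real source has law $P_{\mathbf Z}$, so $(K,W_l,\mathbf Z)$ has law exactly $\mu_l$. In particular $(K,W_l)$ is uniform, and hence $\nu_n=0$.

Given $(K,W_l,\mathbf Z)$, the receiver's observation has law $P_{\mathbf X_l|\mathbf Z}$. Since $0\le e_l\le1$, evaluating the error in experiment $l$ gives

$$\mathbb P[K_l\ne K]=\mathbb E\,e_l(K,W_l,\mathbf Z)\le\mathbb E\,e_l(K,W_l,\mathbf Z'')+\mathbb P[\mathbf Z\ne\mathbf Z'']\le\gamma_l+\beta_l+\alpha\to0 .$$

Thus $(R-\delta,R_1+3\delta,\dots,R_m+3\delta)$ is achievable with $\nu_n=0$. A limit of such tuples is also achievable with $\nu_n=0$, by taking a diagonal sequence of schemes. This gives the whole closure of (1) and completes the proof of the theorem. ∎
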